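\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\sn}{\mathsf n}
\newcommand{\vs}{\varsigma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title[Bellman equations with variable coefficients]{Interior regularity of fully nonlinear degenerate elliptic equations: Bellman equations with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for degenerate Bellman equations whose set of diffusion matrices is invariant under rotations at each point. For constant coefficients, W.~Zhou proved that $C^{1,1}$ boundary data give a locally $C^{1,1}$ solution. We extend this to variable coefficients, with no lower bound on the discount factor and no nondegeneracy along the normal. The one new structural hypothesis restricts how the diffusion matrices change rank along the boundary. It holds whenever their nonnegative square roots are $C^{1,1}$. It cannot be omitted: in dimension three, with diffusion coefficients affine in $x$, the solution is Lipschitz but can fail to be locally $C^{1,\gamma}$ for any prescribed $\gamma>0$. For degenerate equations we also replace Zhou's upper bound $N/\dist(\cdot,\partial D)$ for the Hessian by a constant, and we show that his lower bound is sharp.
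\end{abstract}

\maketitle

\section{Introduction}

This paper deals with interior second derivative estimates for degenerate Bellman equations whose coefficients depend on the space variable. Its starting point is Zhou's theorem for constant coefficients \cite[Theorem 2.3]{Z1}.

Let a controlled diffusion $dx_t=\sigma^{\omega_t}(x_t)dw_t+b^{\omega_t}(x_t)dt$ run until it leaves a bounded domain $D\subset\R^d$, $d\ge2$. With discount factor $c^\omega\ge0$, running payoff $f^\omega$ and terminal payoff $g$, the dynamic programming equation for the value function is
\begin{equation}\tag{B}\label{B}
F[v]:=\sup_\omega\big[L^\omega v-c^\omega v+f^\omega\big]=0\ \text{ in }D,\qquad v=g\ \text{ on }\partial D.
\end{equation}
Here $L^\omega v=\tr(a^\omega v_{xx})+(b^\omega,v_x)$ and $a^\omega=\frac12\sigma^\omega(\sigma^\omega)^*$. When $a^\omega$ degenerates, $v$ is in general no smoother than $g$. The problem is to show that $g\in C^{1,1}$ already gives $v\in C^{1,1}_{loc}(D)$.

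For Monge--Amp\`ere equations, results of this kind go back to Bedford and Taylor \cite{BT} and to Trudinger and Urbas \cite{TU}. Krylov \cite{K93} obtained interior gradient estimates for constant coefficients. Zhou \cite{Z1} obtained the interior $C^{1,1}$ estimate for constant, rotation invariant coefficients, and applied it to Hessian equations in \cite{Z3}. For variable coefficients the available estimates need more. Lions \cite{L3} uses a large discount factor. Krylov's global theorems \cite{K89,K95} need four derivatives of $g$. The interior estimate of \cite{Z2} assumes nondegeneracy along the normal, together with an inequality that balances the derivatives of $\sigma$ and $b$ against $c$ and $a$. The estimates for Hessian equations on Riemannian manifolds in \cite{G,Y} concern smooth boundary data and a fixed function of the eigenvalues.

It is natural to ask whether the theorem of \cite{Z1} remains true for variable coefficients, if rotation invariance is imposed at each point and nothing is added. We show that it does not, and we prove it under a mild condition on the boundary. Under the barrier assumption of \cite{Z1}, our results are as follows.
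\begin{itemize}
\item If $g\in C^{1,1}$, then $v$ is always Lipschitz in $\bar D$.
\item If the diffusion coefficients satisfy Assumption \ref{a2} on $\partial D$, then the first and second derivative estimates of \cite{Z1} hold. This is the case whenever $\sqrt{a^\omega}\in C^{1,1}$, uniformly in $\omega$. The rank may vary, and $c^\omega$ may vanish.
\item If at each point some diffusion matrix is singular and not small, then $v_{xx}$ is bounded above in all of $D$. The lower bound for $v_{xx}$ is sharp. This answers the question on sharpness raised in \cite{Z1}, for degenerate equations.
\item Without Assumption \ref{a2}, $v$ need not be locally semiconvex, and no H\"older exponent for $v_x$ is valid for the whole class.
\end{itemize}

The proofs are analytic, but they use Krylov's quasiderivatives \cite{K89,K04}. We take from \cite{K93,Z1} the use of a boundary barrier and an interior barrier, and the use of a time change and a rotation near the boundary. The three-point maximum principle follows an idea of Ishii and Lions \cite{IL}. Our interior barrier is a counterpart of the use of concavity in estimates for Hessian equations on manifolds, as in \cite{G}.

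The theorems are stated in Section \ref{s2}, and the proofs are outlined in Section \ref{s3}.

We write $u_{(\xi)}=(u_x,\xi)$, $u_{(\xi)(\eta)}=(u_{xx}\xi,\eta)$ and $\|\sigma\|^2=\tr\sigma\sigma^*$. The columns of $\sigma$ are $\sigma_k$, and $\mathbb O^d$ is the orthogonal group. The constants $K$ and $N$ may change from line to line. They depend only on $d$, $d_1$, $D$ and on the constants $K_0$, $\theta$ introduced below.

\section{Statement of main theorems}\label{s2}

Let $D=\{\psi>0\}$ be a bounded domain, where $\psi\in C^3(\R^d)$ and $|\psi_x|\ge1$ on $\partial D$. Let $A$ be a set. We are given:
\begin{itemize}
\item an invertible $d\times d$ matrix function $E\in C^2(\bar D)$;
\item $d\times d_1$ matrix functions $\vs^\alpha\in C^{1,1}(\bar D)$, $\alpha\in A$;
\item functions $b^\alpha(x,\sigma)\in\R^d$ and $c^\alpha(x,\sigma)\ge0$ of class $C^{1,1}$, and $f^\alpha(x,\sigma)$ of class $C^{0,1}$, on $\bar D\times\R^{d\times d_1}$.
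\end{itemize}
All these norms, as well as $|\psi|_{3,D}$ and $\|E^{-1}\|$, are bounded by $K_0$. The controls are the pairs $\omega=(\alpha,q)\in A\times\mathbb O^d$, and
\begin{equation}\label{coef}
\sigma^\omega(x)=E(x)q\vs^\alpha(x),\qquad (b^\omega,c^\omega,f^\omega)(x)=(b^\alpha,c^\alpha,f^\alpha)(x,\sigma^\omega(x)).
\end{equation}
Thus the set of diffusion matrices is invariant under the rotations of the metric $\langle\xi,\eta\rangle=(E^{-1}\xi,E^{-1}\eta)$. The lower order terms need not be invariant.

\begin{assumption}\label{a1}
$L^\omega\psi\le-1$ in $D$ for all $\omega$.
\end{assumption}

\begin{assumption}\label{a2}
There is $\theta\in(0,1]$ such that, for all $\alpha\in A$, $x\in\partial D$, unit vectors $\xi$ tangent to $\partial D$ at $x$, and $w\in\R^{d_1}$, $n\in\R^d$ with $|w|,|n|\le1$,
\[
|(\vs^\alpha_{(\xi)}w,n)|\le K_0\big(|\vs^\alpha w|+|(\vs^\alpha)^*n|\big)^\theta .
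\]
\end{assumption}

Assumption \ref{a2} is a quantitative way of saying that tangential derivatives of $\vs^\alpha$ map its kernel into its range.

\begin{remark}\label{r1}
Assumption \ref{a2} holds, after $K_0$ is increased, in each of the following cases.

(i) \emph{Each $\vs^\alpha$ is symmetric and nonnegative.} Indeed, $(\vs^\alpha\zeta,\zeta)$ is then a nonnegative $C^{1,1}$ function on the closed manifold $\partial D$. Hence $|(\vs^\alpha_{(\xi)}\zeta,\zeta)|\le K|\vs^\alpha\zeta|^{1/2}$ for $|\zeta|\le2$. Polarization with $\zeta=w\pm n$ gives the assumption with $\theta=1/2$.

(ii) \emph{Along $\partial D$ one has $\vs^\alpha_{(\xi)}=M\vs^\alpha+\vs^\alpha M'$ with bounded matrices $M,M'$.} Here $\theta=1$. This covers coefficients that are constant on $\partial D$.
\end{remark}

\begin{remark}
The setting of \cite{Z1} is the case where $E=I$, the functions $\vs^\alpha,b^\alpha,c^\alpha$ are constant, and $f^\alpha=f^\alpha(x)$. The invariance assumption of \cite{Z1} says that adding the rotations $q$ does not change $F$. By scaling, it also extends the barrier assumption to the rotated controls. The dependence of $b$ and $f$ on $\sigma$ allows $v_{xx}$ to be replaced by $\nabla^2v+\chi(x)$, where $\nabla^2$ is the Hessian of a smooth Riemannian metric on $\bar D$.
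\end{remark}

We work with continuous viscosity solutions of \eqref{B}. In the control setting, a continuous value function is such a solution \cite{L2}.

\begin{theorem}\label{t1}
Under Assumption \ref{a1}, problem \eqref{B} has a unique viscosity solution $v\in C(\bar D)$ for each $g\in C(\bar D)$.

\textup{(a)} If $|g|_{1,1,D}\le K_0$, then $|v_x|\le N$ a.e.\ in $D$.

\textup{(b)} If $|g|_{0,1,D}\le K_0$ and Assumption \ref{a2} holds, then $v\in C^{0,1}_{loc}(D)$ and
\[
|v_{(\xi)}|\le N\big(|\xi|+|\psi_{(\xi)}|\psi^{-1/2}\big)\quad\text{a.e. in }D,\quad\xi\in\R^d.
\]
\end{theorem}

\begin{theorem}\label{t2}
Let Assumptions \ref{a1} and \ref{a2} hold, and let $|g|_{1,1,D}\le K_0$. Suppose that each $f^\alpha+K_0(|x|^2+\|\sigma\|^2)$ is locally convex on $D\times\R^{d\times d_1}$. Then, in the sense of distributions,
\begin{equation}\label{lower}
v_{(\xi)(\xi)}\ge-N\Big(|\xi|^2+\frac{\psi_{(\xi)}^2}{\psi}\Big),\qquad\xi\in\R^d.
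\end{equation}

Suppose in addition that, for some $\mu>0$, the set $A(x)=\{\alpha:\|\vs^\alpha(x)\|^2\ge\mu\}$ is nonempty for every $x\in D$. Let $m(x)$ be the infimum over $A(x)$ of the smallest eigenvalue of $\vs^\alpha(\vs^\alpha)^*(x)$. Then $v\in C^{1,1}_{loc}(D)\cap C^{0,1}(\bar D)$ and
\begin{equation}\label{upper}
v_{(\xi)(\xi)}\le\frac N\mu\Big(1+\frac m\psi\Big)|\xi|^2\quad\text{a.e. in }D.
\end{equation}
Moreover, $v$ is the only function in $C^{1,1}_{loc}(D)\cap C(\bar D)$ that equals $g$ on $\partial D$ and satisfies $F[v]=0$ a.e.
\end{theorem}

\begin{theorem}\label{t3}
Let $d=3$ and $1<\beta<2$, and write $x=(x',x^3)$. There are a smooth uniformly convex bounded domain $D$, a compact set $Z\subset\R^2$, a constant $K_1$ and $g\in C^{1,1}(\bar D)$ with the following property. The solution of
\begin{equation}\label{ex}
\sup_{|e|=1,\ z\in Z}\big[v_{(e)(e)}+K_1^2|x'-z|^2\Delta v\big]=0\ \text{ in }D,\qquad v=g\ \text{ on }\partial D
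\end{equation}
satisfies, for some $x_0\in D$, some $c>0$ and all small $t>0$,
\[
v\le0\ \text{ in }D,\qquad v(x_0)=0,\qquad v(x_0-te_3)\le-ct^\beta.
\]
In particular, near $x_0$ the function $v$ is neither semiconvex nor of class $C^{1,\gamma}$ for any $\gamma>\beta-1$.
\end{theorem}

Equation \eqref{ex} has the form \eqref{coef} with $A=Z$, $E=I$, $b=c=f=0$ and
\[
\vs^z(x)=\sqrt2\,\big(e_1,\ K_1(x^1-z^1)I,\ K_1(x^2-z^2)I\big).
\]
Assumption \ref{a1} holds for a uniformly concave defining function of $D$. So every hypothesis of Theorem \ref{t2} holds except Assumption \ref{a2}.

\begin{remark}
For constant coefficients, Assumption \ref{a1} at a maximum point of $\psi$ gives $\|\vs^\alpha\|^2\ge1/K$ for all $\alpha$. Hence, with $\mu=1/K$, we have $m=0$ unless the equation is uniformly elliptic. In that degenerate case \eqref{upper} reads $v_{(\xi)(\xi)}\le N|\xi|^2$, in place of the bound $N|\xi|^2/\psi$ of \cite{Z1}.

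The factor $1/\psi$ in \eqref{lower} cannot be replaced by $o(1/\psi)$, as a variant of an example in \cite{CNS} shows. Let $D=\{|x-e_d|<1\}$. Choose $\chi\in C^2(0,2]$ such that $0\le\chi''(t)\le1/t$, $\int_0^2\chi''<\infty$, and $\chi''(t_k)=1/t_k$ along a sequence $t_k\downarrow0$. Then $v=-\chi(x^d)$ solves $\max_{|e|=1}v_{(e)(e)}=0$. Its boundary values are $C^{1,1}$, because the tangential gradient of $x^d$ is $O(\sqrt{x^d})$. Yet $v_{x^dx^d}(t_ke_d)=-1/t_k$.
\end{remark}

\begin{remark}
Theorem \ref{t3} shows that Assumption \ref{a2} cannot be deleted, not that it is necessary for each individual equation. We do not know whether it can be deleted when $d=2$.
\end{remark}

\section{Outline and strategy of the proof}\label{s3}

Section \ref{s4} reduces Theorems \ref{t1} and \ref{t2} to estimates for $C^2$ solutions. Section \ref{s5} shows that these estimates follow from the existence of a barrier: a quadratic form $B(x,\xi)$ that decreases along suitably chosen quasiderivatives.

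Variable coefficients create two new error terms, which are handled in Section \ref{s6}. In the interior there is an error of order $|\xi|^2$, which is usually absorbed by a large discount factor. We show that rotations produce a negative term of any desired size instead. Near the boundary there is an error of order $|\sigma_{(\xi)}^*\psi_x|^2/\psi$. Assumption \ref{a2} lets us cancel most of it by a rotation whose speed is unbounded but not too large.

Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s7} and \ref{s8}. In Section \ref{s9} we show that the boundary error is a real obstruction. There the optimal process is confined to an infinite tree of segments that accumulates at $\partial D$.

\section{Reduction to derivative estimates}\label{s4}

Let $v_1,v_2\in C(\bar D)$ be a viscosity subsolution and a viscosity supersolution of $F=0$. Then
\begin{equation}\label{comp}
v_1-v_2\le\max_{\partial D}(v_1-v_2)^+.
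\end{equation}
Indeed, for $C\ge0$ and $\delta>0$ the function $v_2+C+\delta\psi$ is a strict supersolution. Comparison with strict supersolutions holds because $\sigma^\omega,b^\omega,c^\omega,f^\omega$ are Lipschitz uniformly in $\omega$; see \cite[Theorem 3.3, Example 3.6, Section 5.C]{CIL}. Comparing with $\pm(|g|_{0,D}+N\psi)$ and with $g\pm N\psi$, we see that a solution satisfies
\begin{equation}\label{zero}
|v|\le|g|_{0,D}+N\psi,\qquad\text{and}\qquad |v-g|\le N\psi\quad\text{if }|g|_{1,1,D}\le K_0.
\end{equation}

For small $\epsilon>0$ replace $\vs^\alpha$ by $\vs_\epsilon^\alpha=(\vs^\alpha,\epsilon I)$, and let $b,c,f$ ignore the new columns. Assumption \ref{a1} persists with $2\psi$ in place of $\psi$. Assumption \ref{a2} persists with $2K_0$ in place of $K_0$ if $|n|=1$, since for $w=(w_1,w_2)$ with $|w|\le1$ we have
\[
|\vs w_1|\le|\vs_\epsilon w|+\epsilon,\qquad \max(\epsilon,|\vs^*n|)\le|\vs_\epsilon^*n|.
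\]
The case $|n|<1$ follows by scaling.

We use Safonov's theorem \cite{S}. Consider a uniformly elliptic Bellman equation with $c\ge0$, whose coefficients and free terms are bounded in $C^{0,1}(\bar D)$. In a $C^3$ domain, with $C^3$ boundary data, it has a solution in $C^{2,\beta}(\bar D)$ for some $\beta>0$. Hence the regularized problem with a mollified $g$ has a solution $u\in C^2(\bar D)$.

We shall prove the estimates for such $u$, with constants independent of the regularization. For $g\in C^{1,1}$, Theorem \ref{t1}(a) for $u$ gives a uniformly convergent subsequence. Its limit is a viscosity solution, which is unique by \eqref{comp}. Other data $g$ are reached by uniform approximation and \eqref{comp}. This proves existence, and the estimates pass to the limit in the sense of distributions.

From now on, $u\in C^2(\bar D)$ solves \eqref{B} and $g$ is smooth.

\section{Quasiderivatives and an auxiliary maximum principle}\label{s5}

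Fix $x\in D$, $\xi\in\R^d$ and $\omega=(\alpha,q)$, and write $\sigma=\sigma^\omega(x)$, $b=b^\omega(x)$, and so on. A \emph{triple} $(r,P,\pi)$ consists of $r\in\R$, a matrix $P$ that is skew for $\langle\cdot,\cdot\rangle$ at $x$, and $\pi\in\R^{d_1}$. These correspond to a time change, a rotation and a change of measure. Put
\[
\sigma'=\sigma^\omega_{(\xi)}+P\sigma,\qquad\bar\sigma=\sigma'+r\sigma,\qquad\bar b=b'+2rb-\sigma\pi,
\]
where $b'$ is the derivative of $b^\alpha$ at $(x,\sigma)$ in the direction $(\xi,\sigma')$. For a function $B(x,\xi)$ define, at the given point,
\[
\partial_kB=B_{(\sigma_k,\bar\sigma_k)},\qquad
\cL B=\frac12\sum_kB_{(\sigma_k,\bar\sigma_k)(\sigma_k,\bar\sigma_k)}+B_{(b,\bar b)}.
\]
Then $\cL(B_1B_2)=B_1\cL B_2+B_2\cL B_1+\sum_k\partial_kB_1\,\partial_kB_2$. We measure the size of a triple by
\[
\cE=1+r^2+\|P\|^4+|\pi|^2.
\]

Let $B(x,\xi)$ be a positive definite quadratic form in $\xi$, of class $C^2$ on an open set $O\subset D$. We call it a \emph{barrier in $O$} if there is $\nu>0$ with the following property. For all $\omega$, $x\in O$ and $1/2\le|\xi|\le2$ there is a triple such that
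\begin{equation}\label{barrier}
\cL B\le-\nu(\cE+B),
\end{equation}
and these triples are bounded when $x$ stays in a compact subset of $O$. If $\xi$ and the triple are multiplied by $t$, then $\cL B$ is multiplied by $t^2$. So it is enough to check \eqref{barrier} when $\langle\xi,\xi\rangle=1$.

\begin{lemma}\label{max}
Let $B$ be a barrier in $O$ and $M>0$. Assume one of the following.

\textup{(1)} We have $|u|\le N_1$, and
\[
U=-u_{(\xi)}-\zeta u,\qquad\Phi=M\sqrt{B+\nu\zeta^2/2}.
\]

\textup{(2)} We have $|u|+|u_x|\le N_1$, the functions $f^\alpha$ are as in Theorem \ref{t2}, and
\[
U=-u_{(\xi)(\xi)}-2\zeta u_{(\xi)}-u_{(\eta)},\qquad\Phi=MB+\zeta^2+|\eta|^2/|\xi|^2.
\]
Regard $U-\Phi$ as a function of $X=(x,\xi,\zeta)$ in case \textup{(1)} and of $X=(x,\xi,\zeta,\eta)$ in case \textup{(2)}, with $\zeta\in\R$ and $\eta\in\R^d$. If it has a local maximum equal to zero at a point $X_0$ with $x_0\in O$ and $|\xi_0|=1$, then $M\le N(K_0,d,d_1,D,\nu,N_1)$.
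\end{lemma}

\begin{proof}
We begin with (2). Maximality in $\zeta$ and $\eta$ gives $|\zeta_0|+|\eta_0|\le N$. For $h>0$ put $x_\pm=x\pm h\xi+h^2\eta/2$ and
\[
U_h=h^{-2}\Big[2u(x)-\sum_\pm(1\pm h\zeta)u(x_\pm)\Big].
\]
Then $U_h\to U$ locally uniformly. So $U_h-\Phi-|X-X_0|^4$ has local maxima at points $X_h\to X_0$, and $U_h(X_h)>0$ for small $h$. We work at $X=X_h$.

Choose $\omega=(\alpha,q)$ with $L^\omega u-c^\omega u+f^\omega\ge-h^3$ at $x$, and take a triple satisfying \eqref{barrier}. It stays bounded as $h\to0$. Set
\[
\rho_\pm=1\pm hr,\qquad q_\pm=\exp\big(\pm h\rho_\pm^{-1}E(x)^{-1}PE(x)\big)q\in\mathbb O^d.
\]
Let $\sigma_\pm,b_\pm,c_\pm,f_\pm,L_\pm$ correspond to the controls $(\alpha,q_\pm)$ at the points $x_\pm$, and put
\[
\tilde b_\pm=\rho_\pm^2b_\pm\mp h(1\pm h\zeta)^{-1}\rho_\pm\sigma_\pm\pi.
\]
For any matrix $Q$ we have
\[
\rho_\pm\exp(\pm hQ/\rho_\pm)=I\pm h(rI+Q)+h^2Q^2/2+O(h^3).
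\]
Therefore Taylor's formula gives, for small $h$,
\begin{equation}\label{taylor}
\begin{aligned}
\sigma_\pm&=\sigma\pm h\sigma'+O(h^2\cE),&\qquad\rho_\pm\sigma_\pm&=\sigma\pm h\bar\sigma+O(h^2\cE^{1/2}),\\
\tilde b_\pm&=b\pm h\bar b+O(h^2\cE),&\rho_\pm^2c_\pm&=c\pm h\bar c+O(h^2\cE).
\end{aligned}
\end{equation}
Here $\|\sigma'\|+\|\bar\sigma\|+|\bar b|+|\bar c|\le N\cE^{1/2}$, and the implied constants are at most $N$.

Let $\cA$ be the constant coefficient operator in the variables $(x,x_+,x_-,\zeta)$ with diffusion columns $(\sigma_k,\rho_+\sigma_{+k},\rho_-\sigma_{-k},\pi^k)$ and drift $(b,\tilde b_+,\tilde b_-,0)$. The last term of $\tilde b_\pm$ cancels the mixed derivatives, so that
\[
\cA\big[(1\pm h\zeta)u(x_\pm)\big]=w_\pm L_\pm u(x_\pm),\qquad w_\pm=(1\pm h\zeta)\rho_\pm^2>0.
\]
The equation gives $L_\pm u\le c_\pm u-f_\pm$ at $x_\pm$. Hence
\[
h^2\cA U_h\ge ch^2U_h-\sum_\pm(1\pm h\zeta)(\rho_\pm^2c_\pm-c)u(x_\pm)+\Big(\sum_\pm w_\pm f_\pm-2f\Big)-2h^3.
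\]
The first term on the right is nonnegative. The second is $O(h^2\cE)$, by \eqref{taylor} and the bounds on $u$ and $u_x$. For the third, note that $w_\pm=1\pm h(\zeta+2r)+O(h^2\cE)$ and $|f_+-f_-|\le Nh\cE^{1/2}$. Semiconvexity, the Lipschitz bound and \eqref{taylor} give $f_++f_--2f\ge-Nh^2\cE$. Thus $\cA U_h\ge-N\cE$.

Now write $\cA$ in the variables $X$. By \eqref{taylor}, the variable $\xi$ has diffusion $\bar\sigma+O(h)$ and drift $\bar b+O(h)$. The variable $\eta$ has diffusion $O(\cE^{1/2})$ and drift $O(\cE)$. Therefore
\[
\cA\Phi\le M\cL B+N\cE+o(1)\le(N-\nu M)\cE+o(1),
\]
and $\cA|X-X_0|^4=o(1)$. At the maximum point we have $\cA U_h\le\cA\Phi+o(1)$. Since $\cE\ge1$, this gives $M\le N$.

For (1), maximality in $\zeta$ shows that $\nu\zeta_0^2/2<B(x_0,\xi_0)$, unless $M\le N$. Repeat the argument with the single point $x_+=x+h\xi$ and
\[
U_h=h^{-1}\big[u(x)-(1+h\zeta)u(x_+)\big].
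\]
Only the Lipschitz bounds on $c$ and $f$ are needed now, and we get
\[
\cA U_h\ge-N(1+|\zeta|+|r|+\|P\|)\ge-N(\cE+B)^{1/2}.
\]
Also $\cA(B+\nu\zeta^2/2)\le-\nu(\cE+B)/2+o(1)$. By the concavity of the square root,
\[
\cA\Phi\le-\frac{M\nu(\cE+B)}{4\sqrt{2B}}+o(1)\le-\frac{M\nu}{6}(\cE+B)^{1/2}+o(1).
\]
Again $M\le N$.
\end{proof}

\section{Construction of barriers and quasiderivatives}\label{s6}

Put $\sn(x,\xi)=\langle\xi,\xi\rangle$ and $\nabla\psi=EE^*\psi_x$, so that $\langle\nabla\psi,z\rangle=\psi_{(z)}$. We compute at a point where $\sn=1$, and write
\[
s_k=\psi_{(\sigma_k)},\qquad t_k=\langle\xi,\sigma_k\rangle.
\]
The vectors $s$ and $t$ are bounded by $K$. The definitions give
\begin{equation}\label{n}
\begin{gathered}
\partial_k\sn=2\langle\xi,\bar\sigma_k\rangle+O(1),\\
\cL\sn\le\sum_k\langle\bar\sigma_k,\bar\sigma_k\rangle-2(t,\pi)+K(1+|r|+\|P\sigma\|).
\end{gathered}
\end{equation}
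In this section, $K$ and the implied constants do not depend on the parameters $\gamma,\gamma_1,\delta,\lambda,\Lambda$.

\begin{lemma}\label{l1}
Under Assumption \ref{a1}, there is $\gamma\in[1,K]$ such that $B_2=e^{\gamma\psi}\sn$ is a barrier in $D$.
\end{lemma}

\begin{proof}
Take $r=0$, $\pi=\gamma_1t$ and
\[
Pz=-\gamma\big(\xi\langle\nabla\psi,z\rangle-\nabla\psi\langle\xi,z\rangle\big).
\]
Then $\bar\sigma_k=-\gamma s_k\xi+O(1+\gamma|t|)$, and so $\partial_k\sn=-2\gamma s_k+O(1+\gamma|t|)$. By \eqref{n},
\begin{align*}
e^{-\gamma\psi}\cL B_2&=\gamma L\psi+\tfrac12\gamma^2|s|^2+\gamma\sum_ks_k\partial_k\sn+\cL\sn\\
&\le-\gamma-\tfrac12\gamma^2|s|^2+K(1+\gamma|t|)(1+\gamma|t|+\gamma|s|)-2\gamma_1|t|^2\\
&\le-\gamma+K+(K\gamma^2-2\gamma_1)|t|^2.
\end{align*}
With $\gamma=K+1$ and $\gamma_1=K\gamma^2$ we get $\cL B_2\le-1$. Both $\cE$ and $B_2$ are bounded, so \eqref{barrier} follows.
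\end{proof}

For the boundary barrier let $\kappa=\theta/8$, $\Lambda\ge1$ and $\delta\in(0,1)$. Define the following functions of $\psi$:
\[
p_1=1+\Lambda(\psi-\psi^{1+\kappa}),\qquad p=p_1+\psi^\kappa,\qquad\phi=\delta\int_0^\psi\frac{dz}{p_1(z)}.
\]

\begin{lemma}\label{l2}
Let Assumptions \ref{a1} and \ref{a2} hold. There are $\delta,\lambda>0$, independent of $\Lambda$, such that
\[
B_1=p\,\sn+\psi_{(\xi)}^2/\phi
\]
is a barrier in $\{0<\psi<\lambda\}$. The constant $\nu$ may depend on $\Lambda$.
\end{lemma}

\begin{proof}
Take $\lambda$ so small that $\lambda^\kappa\le1/4$ and $|\psi_x|\ge1/2$ in the layer. Then $\Lambda/2\le p_1'\le\Lambda$, $p''<0$, and
\begin{equation}\label{p}
\begin{gathered}
p\le2p_1,\qquad\phi\ge\delta\psi/p_1,\\
p\psi^{\kappa-1}\le Kp',\qquad p\psi^{\kappa-2}+p'\psi^{\kappa-1}\le K|p''|.
\end{gathered}
\end{equation}
Put $y=\psi_{(\xi)}$ and $\tau=\psi^{1/8}$.

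\emph{Step 1: the rotation.} Let $\bar x$ be a boundary point nearest to $x$. Then $|x-\bar x|\le K\psi$, and $\xi$ differs by at most $K(|y|+\psi)$ from a vector tangent to $\partial D$ at $\bar x$. We have $\sigma_{(\xi)}=E_{(\xi)}E^{-1}\sigma+Eq\vs_{(\xi)}$ and $s=\sigma^*\psi_x$. So Assumption \ref{a2} gives
\[
|(\sigma_{(\xi)}w,\psi_x)|\le K(|\sigma w|+|s|+\psi)^\theta+K|y|,\qquad|w|\le1.
\]
Let $(w_i)$ be an orthonormal basis of eigenvectors of $\sigma^*\sigma$, and put
\[
\ell_0=\sum_{|\sigma w_i|\ge\tau}(\sigma_{(\xi)}w_i,\psi_x)\frac{\sigma w_i}{|\sigma w_i|^2}.
\]
Then $|\ell_0|\le K/\tau$ and
\[
|\sigma_{(\xi)}^*\psi_x-\sigma^*\ell_0|\le K(\tau+|s|)^\theta+K|y|\le K(\psi^\kappa+|s|/\tau+|y|).
\]
With $\ell=EE^*(\psi_{xx}\xi+\ell_0)$, define
\[
Pz=\frac{\ell\langle\nabla\psi,z\rangle-\nabla\psi\langle\ell,z\rangle}{\langle\nabla\psi,\nabla\psi\rangle}.
\]
Then $\|P\|\le K/\tau$ and $\psi_{(P\sigma_k)}=-(\psi_{xx}\xi+\ell_0,\sigma_k)+O(|s|/\tau)$. Since $\partial_ky=\psi_{(\xi)(\sigma_k)}+\psi_{(\bar\sigma_k)}$, we obtain, for any $r$,
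\begin{equation}\label{res}
\partial_ky=rs_k+e_k,\qquad|e|^2\le K\psi^{2\kappa}\big(1+|s|^2/\psi\big)+Ky^2.
\end{equation}
Direct differentiation, using $\psi\in C^3$, also gives
\begin{equation}\label{Ly}
\cL y=2rL\psi-(s,\pi)+O(1/\tau).
\end{equation}

\emph{Step 2: the time change and the change of measure.} Take
\[
r=y\phi'/\phi,\qquad\pi=(p_1'/p_1)\,rs.
\]
With this $r$, the terms containing $(s,e)$ cancel in $\cL(y^2/\phi)$. From \eqref{res} and \eqref{Ly},
\[
\cL\frac{y^2}\phi=\frac1{\phi'}\Big[3r^2L\psi-2r(s,\pi)+O(|r|/\tau)\Big]-\frac{\phi''}{2(\phi')^2}r^2|s|^2+\frac{|e|^2}\phi.
\]
Here $1/\phi'=p_1/\delta$, $-\phi''/(\phi')^2=p_1'/\delta$, and $y^2/\phi=ry/\phi'\le K|r|/\phi'$. Also $K|r|/\tau\le r^2+K^2\psi^{2\kappa-1}$. Hence
\begin{equation}\label{one}
\cL\frac{y^2}\phi\le-\frac{2p_1}\delta r^2-\frac{3p_1'}{2\delta}r^2|s|^2+\frac{Kp}\delta\psi^{2\kappa-1}\Big(1+\frac{|s|^2}\psi\Big).
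\end{equation}
By \eqref{n} and the bound $p|\pi|\le2p'|r||s|$,
\begin{equation}\label{two}
\cL(p\sn)\le-p'-\tfrac12|p''||s|^2+Kp'|s|(|r|+1/\tau)+Kp(r^2+\tau^{-2}).
\end{equation}
Since $p'=p_1'+\kappa\psi^{\kappa-1}$, Young's inequality gives
\begin{align*}
Kp'|r||s|&\le\frac{p_1'}\delta r^2|s|^2+K\delta p'+r^2+K\psi^{2\kappa-2}|s|^2,\\
Kp'|s|/\tau&\le p'/4+Kp'\psi^{-1/4}|s|^2.
\end{align*}
Adding \eqref{one} and \eqref{two} and using \eqref{p}, we arrive at
\[
\cL B_1\le\Big(K-\frac2\delta\Big)p_1r^2-\Big(\frac34-K\delta-\frac K\delta\psi^\kappa\Big)p'-\Big(\frac12-\frac K\delta\psi^\kappa\Big)|p''||s|^2.
\]
Choose first $\delta$ and then $\lambda$ small. Then
\[
\cL B_1\le-r^2-p'/2\le-r^2-\kappa\psi^{-1/2}/2.
\]
Finally, $\|P\|^4\le K\psi^{-1/2}$, $|\pi|\le K\Lambda|r|$ and $B_1\le K\Lambda(1+|r|/\delta)$. This proves \eqref{barrier}.
\end{proof}

\begin{lemma}\label{l3}
Let Assumptions \ref{a1} and \ref{a2} hold. There are $\nu\ge1/N$ and a continuous function $B$ on $D\times\R^d$, homogeneous of degree two in $\xi$, such that
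\begin{equation}\label{equiv}
N^{-1}B\le|\xi|^2+\psi_{(\xi)}^2/\psi\le NB.
\end{equation}
Moreover, near each point $(x_0,\xi_0)$ with $\xi_0\ne0$ there is a barrier with constant $\nu$ that is at least $B$ and equals $B$ at that point.
\end{lemma}

\begin{proof}
Decrease $\lambda$ so that $e^{\gamma\lambda}\le5/4$ and $\lambda<\max\psi$. We have $\Lambda\phi\ge\delta\log(1+\Lambda\psi)$. Hence, as $\Lambda\to\infty$,
\[
B_1/\Lambda\to(\psi-\psi^{1+\kappa})\sn
\]
uniformly for $\lambda/4\le\psi\le\lambda$ and $\sn=1$. Put $B_3=(\Lambda\lambda/3)B_2$. Fix $\Lambda$ so large that, for $\xi\ne0$, we have $B_1<B_3$ on $\{\psi=\lambda/4\}$ and $B_1>B_3$ on $\{\psi=\lambda\}$. Define $B=B_1$ where $\psi\le\lambda/4$, $B=B_3$ where $\psi\ge\lambda$, and $B=\min(B_1,B_3)$ in between.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s7}

By Section \ref{s4} it remains to prove (a) and (b) for $u$. Let $B$ be the form $B_2$ of Lemma \ref{l1} in case (a), and the function of Lemma \ref{l3} in case (b). Put
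\[
M=\sup\Big\{\frac{-u_{(\xi)}(x)-\zeta u(x)}{\sqrt{B(x,\xi)+\nu\zeta^2/2}}:\ x\in D,\ |\xi|=1,\ \zeta\in\R\Big\}.
\]
By \eqref{zero}, the upper limit of the ratio as $|\zeta|\to\infty$ is at most $N$. So, to prove that $M\le N$, we may assume that $M>0$ and that a maximizing sequence converges to some $(x_0,\xi_0,\zeta_0)$.

If $x_0\in D$, Lemma \ref{max}(1) gives $M\le N$. Let $x_0\in\partial D$. In case (a), $|u_x(x_0)|\le N$ by \eqref{zero}. In case (b), $B$ is bounded along the sequence because $M>0$. By \eqref{equiv}, $\xi_0$ is then tangent to $\partial D$, and so $u_{(\xi_0)}(x_0)=g_{(\xi_0)}(x_0)$. In both cases $M\le N$.

Taking $\zeta=0$ and both signs of $\xi$, we get $|u_{(\xi)}|\le N\sqrt B$. \qed

\section{Proof of Theorem \ref{t2}}\label{s8}

By Theorem \ref{t1}(a), $|u|+|u_x|\le N$. With $B$ from Lemma \ref{l3}, put
\[
M=\sup_{x\in D,\ |\xi|=1}\frac{-u_{(\xi)(\xi)}+u_{(\xi)}^2+|u_x|^2/4}{B(x,\xi)},
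\]
and assume that $M>0$. For $|\xi|=1$, the numerator is the maximum of $U-\zeta^2-|\eta|^2$ over $(\zeta,\eta)$, where $U$ is as in Lemma \ref{max}(2). If the supremum is attained in $D$, that lemma gives $M\le N$.

Otherwise a maximizing sequence converges to $(x_0,\xi_0)$ with $x_0\in\partial D$. As before, $\xi_0$ is tangent to $\partial D$. At $x_0$ we have $u_x-g_x=k\psi_x$ with $|k|\le N$. Since $u=g$ on $\partial D$,
\[
u_{(\xi_0)(\xi_0)}=g_{(\xi_0)(\xi_0)}+k\psi_{(\xi_0)(\xi_0)}\ge-N.
\]
Again $M\le N$. This proves \eqref{lower} for $u$, and hence for $v$.

For the upper bound, let $\lambda_1\le\dots\le\lambda_d$ be the eigenvalues of $E^*u_{xx}E$ at $x$. By \eqref{lower}, $\lambda_1\ge-N/\psi$. Also $\lambda_2\ge-N$, because $u_{(\xi)(\xi)}\ge-N|\xi|^2$ on the hyperplane $\psi_{(\xi)}=0$. Let $\alpha\in A(x)$, and let $\mu_1\le\dots\le\mu_d$ be the eigenvalues of $\vs^\alpha(\vs^\alpha)^*$. Choose $q$ that aligns the two eigenbases. Then $F[u]\le0$ gives $\sum_i\mu_i\lambda_i\le N$, and so
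\begin{equation}\label{eig}
\mu_d\lambda_d\le N(1+\mu_1/\psi),\qquad\mu_d\ge\mu/d.
\end{equation}
Thus the regularized solutions are bounded in $C^{1,1}_{loc}(D)$, and $v\in C^{1,1}_{loc}(D)$.

The viscosity solution $v$ satisfies $F[v]=0$ at its points of twice differentiability. At almost every such point the proof of \eqref{eig} applies to $v$ and the original coefficients. Taking the infimum over $A(x)$ gives \eqref{upper}.

Finally, a $C^{1,1}_{loc}$ function that satisfies the equation a.e.\ is a viscosity solution, by Bony's maximum principle (see \cite{L2}). Uniqueness follows from \eqref{comp}. \qed

\section{Proof of Theorem \ref{t3}}\label{s9}

The notation of this section is independent of Sections \ref{s5}--\ref{s8}. We identify $\R^2$ with $\mathbb C$. The index $w$ runs over finite words in the letters $+$ and $-$, and $|w|$ is the length of $w$. We call $w$ the parent of the words $w\pm$.

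\begin{lemma}\label{tree}
There are a compact set $Z\subset\R^2$ and a compactly supported function $0\le h\in C^{1,1}(\R^2)$, smooth on $\{h>0\}$, with the following properties. Put $H=h+|z|^2$ and $\delta=\dist(z,Z)$.

\textup{(1)} The set $Z$ contains segments $S_w$ such that the endpoints of $S_w$ are the midpoints of $S_{w+}$ and $S_{w-}$. On $S_w$, the function $H$ is affine and $0<h\le2\cdot16^{-|w|}$.

\textup{(2)} For each $\varepsilon>0$ there are a smooth function $\gamma$ on $\{h>0\}$ and a constant $C$ such that, for $e\in\R^2$ with $|e|\le1$,
\begin{equation}\label{geo}
\begin{gathered}
|\gamma|\le\min(h,C\delta\sqrt h),\qquad|\gamma\gamma_{(e)(e)}|\le C\delta(|\gamma_{(e)}|+\delta),\\
|H_{(e)(e)}|\le(\varepsilon|\gamma_{(e)}|+C\delta)\,|e|/\sqrt h.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $S=[-1,1]$ and $\varphi_\pm(z)=\pm(1+iz/4)$. Put $\varphi_w=\varphi_{w_1}\circ\dots\circ\varphi_{w_{|w|}}$ and $S_w=\varphi_w(S)$. Let $Z$ be the closure of $\bigcup_wS_w$. Then $Z\subset\{|z|\le4/3\}$. So the segments with $|w|\ge2$ lie in the four discs of radius $1/12$ centered at $\pm1\pm i/4$. By self-similarity, two distinct segments $S_w$, $S_{w'}$ that are not parent and child are at distance at least $\frac16\,4^{-\min(|w|,|w'|)}$.

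Write $z=x+iy$ and $h_0=16/15-|z|^2+8y$. A direct computation gives
\[
\tfrac1{16}\,h_0\circ\varphi_\pm^{-1}=16/15-|z|^2.
\]
Let $m$ be a smooth even function with $0\le m\le1$, equal to $1$ near $[-1/3,1/3]$ and supported in $(-2/3,2/3)$. On the set $T=[-2/3,2/3]\cup[0,8i/3]$ we have $h_0>0$. Choose a smooth $\chi\ge0$, supported in a small neighborhood of $T$, such that
\[
\chi=m(x)\ \text{ near }[-1,1],\qquad\chi=1-m(1-y/4)\ \text{ near }[0,4i].
\]
Define
\[
h=\sum_w16^{-|w|}(\chi h_0)\circ\varphi_w^{-1}.
\]
For nonempty $w$, the set $\varphi_w(T)$ consists of the middle two thirds of $S_w$ and the adjacent third of its parent. Hence the supports of two terms meet only for a parent and a child. It follows that $h\in C^{1,1}$, that $h$ is smooth where it is positive, and that $h\le C16^{-|w|}$ on the support of the term $w$.

Near $S_w$ only the terms $w$ and $w\pm$ contribute. Their cutoffs, in the coordinates $\varphi_w^{-1}$, are $m(x)$ and $1-m(x)$. So in a fixed neighborhood of $S$,
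\begin{equation}\label{local}
16^{|w|}\,h\circ\varphi_w=16/15-|z|^2+8m(x)y.
\end{equation}
This proves (1).

Let $n(x)$ be smooth, supported in $\{1/4<|x|<3/4\}$ and equal to $1$ on the support of $m'$. For large $\Lambda$ put
\[
\gamma_0=\Lambda n(x)\,y\,\eta(y),\qquad\gamma=\sum_w16^{-|w|}\gamma_0\circ\varphi_w^{-1}.
\]
Here $\eta$ is a cutoff equal to $1$ near $0$. Its support is taken so small that $|\gamma|\le h$, and that $\delta=|y|$ when $1/4\le|x|\le3/4$ and $y\in\operatorname{supp}\eta$.

The inequalities \eqref{geo} are invariant under similarities, if $h$ and $\gamma$ are scaled as squares of lengths. So near $S_w$ we may use the coordinates of \eqref{local}, in which $h$ is comparable to $1$. Consider a neighborhood of $S$ in which $\eta=1$. There all left-hand sides of \eqref{geo} vanish unless $1/4<|x|<3/4$. In that range $\delta=|y|$ and
\begin{gather*}
\gamma_{(e)}=\Lambda ne^2+O(\delta),\qquad H_{(e)(e)}=16m'e^1e^2+O(\delta|e|),\\
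\gamma\gamma_{(e)(e)}=2\Lambda^2nn'y\,e^1e^2+O(\delta^2),
\end{gather*}
where $e=(e^1,e^2)$ and the implied constants depend on $\Lambda$. Since $m'=m'n$, this gives \eqref{geo} if $\Lambda$ is a large multiple of $1/\varepsilon$.

At all remaining points of $\{h>0\}$, the separation of the segments gives $\delta\ge\sqrt h/C$. There \eqref{geo} follows from $|\gamma|\le h$ and the boundedness of $h_{zz}$ and $\gamma_{zz}$.
\end{proof}

We replace $Z$, $h$, $\gamma$ by $\rho Z$, $\rho^2h(z/\rho)$, $\rho^2\gamma(z/\rho)$, where $\rho>0$ is small. The constants in \eqref{geo} do not change. Neither does the constant in $|h_z|\le C\sqrt h$, which holds because $0\le h\in C^{1,1}$. Also $\delta\le C\rho$ on the support of $h$.

Let $D$ be a smooth uniformly convex bounded domain that is contained in $\{x^3>|x'|^2\}$ and coincides with it near the origin. Let $\psi$ be a defining function of $D$ with $\psi_{xx}\le-I$. We regard $h,H,\gamma,\delta$ as functions of $x'$.

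Put $p=2-\beta$ and $q=\beta-1$. Fix $\kappa\in(0,1)$ with $2\kappa/(1+\kappa)>p$. Define
\[
Y=H-x^3,\qquad R=\sqrt{Y^2+\gamma^2},\qquad V=Y+\kappa R,\qquad\phi=\frac{V^2}{R^ph^q}
\]
on $\Omega=\{x\in\bar D:h>0,\ V>0\}$, and set $\phi=0$ elsewhere. Below, $c_0$ and $C_0$ denote positive constants that depend only on $\beta$. The constants $C$ may also depend on $\varepsilon$, but not on $\rho$ or $K_1$.

In $\bar D$ we have $Y\le h$. At points of $\Omega$ where $Y<0$ we have $|Y|<\kappa R$, and hence $R\le C_0|\gamma|$. It follows that in $\Omega$
\begin{equation}\label{sizes}
V\le2R\le C_0h,\qquad R\le C_0(V+|\gamma|),\qquad\phi\le C_0h.
\end{equation}
In particular $\phi$ is continuous on $\bar D$. It is supported near the origin when $\rho$ is small.

\begin{lemma}\label{sub}
For suitable $\varepsilon$, $\rho$ and $K_1$, we have
\[
\phi_{(e)(e)}+K_1^2|x'-z|^2\Delta\phi\ge0\quad\text{in }\Omega\cap D,\qquad|e|=1,\ z\in Z.
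\]
\end{lemma}

\begin{proof}
Let dots denote derivatives in the direction $e=(e',e^3)$. Put
\[
J_1=\frac{\dot V}V-p\frac{\dot R}R-q\frac{\dot h}h,\qquad J_2=\frac{\dot R}R-\frac{\dot h}h,\qquad J_3=\frac{\gamma\dot Y-Y\dot\gamma}{R^2}.
\]
Since $p+q=1$, differentiation gives
\[
\frac{\ddot\phi}\phi=2J_1^2+pqJ_2^2+\Big(\frac{2\kappa}V-\frac pR\Big)\ddot R+\frac{2\ddot Y}V-q\frac{\ddot h}h.
\]
Here
\[
\ddot R=RJ_3^2+\frac{Y\ddot Y+\gamma\ddot\gamma}R,\qquad\ddot Y=\ddot H,\qquad\ddot h=\ddot H-2|e'|^2.
\]
Also $2\kappa R/V-p\ge2\kappa/(1+\kappa)-p>0$. With $J=|J_1|+|J_2|+|J_3|$ and \eqref{sizes}, we obtain
\begin{equation}\label{main}
\frac{\ddot\phi}\phi\ge c_0\Big(J^2+\frac{|e'|^2}h\Big)-\frac{C_0}V\Big(|\ddot H|+\frac{|\gamma\ddot\gamma|}R\Big).
\end{equation}

The identity $\dot\gamma=\gamma\dot R/R-YJ_3$ gives
\[
|\dot\gamma|\le RJ+|\gamma||\dot h|/h\le RJ+C\delta.
\]
By \eqref{sizes} and \eqref{geo}, $R/V\le C_0+C\delta\sqrt h/V$. Therefore \eqref{geo} yields
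\[
\frac{|\ddot H|}V\le\frac{|e'|}{\sqrt h}\Big(C_0\varepsilon J+\frac{C\delta}V\Big)+CJ\frac\delta V,\qquad
\frac{|\gamma\ddot\gamma|}{VR}\le CJ\frac\delta V+C\frac{\delta^2}{V^2}.
\]
Fix $\varepsilon$ small in terms of $c_0$ and $C_0$. Then \eqref{main} and Young's inequality give
\begin{equation}\label{alle}
\phi_{(e)(e)}\ge-C\delta^2\phi/V^2,\qquad|e|=1.
\end{equation}

For $e=e_3$ we have $\dot h=\ddot H=\ddot\gamma=0$ and $|\dot V|\ge1-\kappa$. Thus $J\ge(1-\kappa)/V$, and \eqref{main} gives $\phi_{x^3x^3}\ge c_0\phi/V^2$. Apply \eqref{alle} to $e_1$ and $e_2$, and recall that $\delta\le C\rho$. For small $\rho$ we get
\[
\Delta\phi\ge c_0\phi/(2V^2).
\]
Since $|x'-z|\ge\delta$, the lemma follows from \eqref{alle} when $K_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $g=-C_0h$, with $C_0$ from \eqref{sizes}. Let $v$ be the solution of \eqref{ex} given by Theorem \ref{t1}. By \eqref{comp}, $v\le0$.

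We claim that $v\le-\phi$. Otherwise, for some $\epsilon>0$, the function $v+\phi-\epsilon\psi$ has a positive maximum. The maximum point lies in $D$ because $g+\phi\le0$, and in $\Omega$ because $v\le0$. There the smooth function $-\phi+\epsilon\psi$, plus a constant, touches $v$ from above. By Lemma \ref{sub} it is a strict supersolution, which is a contradiction.

Next, let $I_w=\{(z,H(z)):z\in S_w\}$. By Lemma \ref{tree}(1), this is a straight segment in $D$. We show that $v$ is concave on $I_w$. Let $e$ be the unit direction of $I_w$, and let $d_w$ be the distance to the line through $I_w$.

Suppose that $v$ is not concave on $I_w$. Then there are a subsegment and a quadratic function $Q$ of $(x,e)$, with $Q''>0$, such that $v-Q$ attains its minimum over the subsegment only at interior points. Minimize $v-Q+kd_w^2$ over a thin closed cylinder around the subsegment. For large $k$ the minimum is attained at an interior point $x_k$, and $kd_w^2(x_k)\to0$. Choose $z_k\in S_w$ with $|x_k'-z_k|\le d_w(x_k)$. The supersolution property with the control $(e,z_k)$ gives
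\[
Q''+K_1^2|x_k'-z_k|^2(Q''-4k)\le0.
\]
This is impossible for large $k$.

Let $x_w$ be the midpoint of $I_w$. The endpoints of $I_w$ are $x_{w+}$ and $x_{w-}$, so concavity gives
\[
v(x_w)\ge\tfrac12\big(v(x_{w+})+v(x_{w-})\big).
\]
At $x_w$ we have $x^3-|x'|^2=h\le2\cdot16^{-|w|}$. So \eqref{zero} shows that $v(x_w)\to0$ uniformly as $|w|\to\infty$. Iterating the last inequality, we find $v(x_0)\ge0$ at the midpoint $x_0$ of the first segment. Thus $v(x_0)=0$.

At $x_0-te_3$ we have $\gamma=0$ and $Y=t$. Hence, for small $t>0$,
\[
v(x_0-te_3)\le-\phi(x_0-te_3)=-(1+\kappa)^2h(x_0')^{1-\beta}\,t^\beta.
\]
Since $v\le0$, it follows that $v(x_0+te_3)+v(x_0-te_3)-2v(x_0)\le-ct^\beta$. This excludes both semiconvexity and $C^{1,\gamma}$-regularity with $\gamma>\beta-1$.
\end{proof}

\end{document}
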